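\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}

\title{A Simple Picking Sequence for Approximating\\ Weighted Maximin Share for Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible chores among agents who have unequal weights and additive costs. Nguyen, Elbassioni, and Rothe recently showed that some allocation always charges each agent at most $4.1242\ldots$ times her weighted maximin share (WMMS), and that almost the same factor is achievable in polynomial time. We give a one-page elementary proof of their theorem, with the better factor $4$. The allocation comes from a picking sequence that depends only on the weights and the number of chores. It needs no linear program, no rounding, and no estimate of the shares. We also shorten the proof of their lower bound of $e$.
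\end{abstract}

\section{Introduction}\label{sec:introduction}

When a set of tasks has to be shared, the participants often owe different amounts of work. The \emph{weighted maximin share} (WMMS)~\cite{FGH19,ACL19} adapts the maximin share of Budish~\cite{Bud11} to this situation. An agent imagines that everybody has her costs, and divides the chores so that the largest ratio of cost to weight is as small as possible. Her share is this ratio times her own weight. The shares cannot always be met simultaneously, so one asks by what factor they must be relaxed, and whether a suitable allocation can be found efficiently.

The difficulty is that a single chore may cost a light agent far more than her share. Light agents must therefore be kept away from expensive chores. Yet together they may hold almost all the weight, so they must also do most of the work.

Nguyen, Elbassioni, and Rothe~\cite{NER26} placed the best universal factor between $e$ and $4.124234528$. This paper shows that their upper bound, and slightly more, follows from counting turns in a picking sequence. The main observation is that a group of at most $b$ agents can share chores \emph{proportionally, with no rounding loss}, once the $b-1$ most expensive chores are taken care of by others.

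\section{Related work and Our Contribution}

\subsection{Related work}\label{sec:related}

\paragraph{Weighted MMS for goods.}
The notion is due to Farhadi et al.~\cite{FGH19}. They proved that with $n$ agents the best fraction of the share that can be guaranteed for goods is $1/n$.

\paragraph{Weighted MMS for chores.}
Aziz, Chan, and Li~\cite{ACL19} transferred the notion to chores; Table~\ref{tab:comparison} lists the subsequent progress. Wang, Li, and Lu~\cite{WLL24} reached $O(\log n)$ with an ordinal picking algorithm that shields light agents from the most expensive chores. The first constant factors were found independently by Li, Wang, and Xing~\cite{LWX25} and by Seddighin and Seddighin~\cite{SS25}. The proof in~\cite{NER26} shows that a restricted assignment LP is feasible by integrating inequalities for its dual over two scale parameters. It then applies Shmoys--Tardos rounding~\cite{ST93}, and its algorithm estimates the shares with an approximation scheme for related machines~\cite{HS88}. All three constant-factor algorithms use the numerical costs.

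The closest relative of our algorithm is the layered moving knife of~\cite{SS25}. There, too, consecutive groups of agents with geometrically growing cumulative weight handle consecutive blocks of the sorted chores. Our rules for choosing the groups and for dividing a block are different.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lcc@{}}
\toprule
Work & Upper bound & Lower bound\\
\midrule
Aziz--Chan--Li~\cite{ACL19} & $n$ & $4/3$\\
Wang--Li--Lu~\cite{WLL24} & $O(\log n)$ & $(1+\sqrt3)/2$\\
Li--Wang--Xing~\cite{LWX25} & $12$ & $2$\\
Seddighin--Seddighin~\cite{SS25} & $20$, later $10.8$ & ---\\
Nguyen--Elbassioni--Rothe~\cite{NER26} & $4.124234528$ & $e$\\
\textbf{This work} & $\mathbf{4}$ & $e$ (shorter proof)\\
\bottomrule
\end{tabular}
\caption{Bounds on the universal WMMS factor for chores.}
\label{tab:comparison}
\end{table}

\paragraph{Borrowed tools.}
Bounding a picking sequence through each agent's sorted costs is standard~\cite{BL16,BK20,ALW24}. Weighted picking sequences for chores have been analyzed for other fairness notions by Feige and Huang~\cite{FH23} and by Wu, Zhang, and Zhou~\cite{WZZ23}. Within a group we distribute turns by the Jefferson--D'Hondt apportionment rule, which was studied as a picking sequence in~\cite{CSS21}. Lemma~\ref{lem:prefix} is the classical makespan bound for related machines~\cite{HLS77,GS78}, and the constant $4$ arises as in the doubling method for online algorithms~\cite{CK06}. Everything we use is proved below.

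\subsection{Our contribution}

\begin{enumerate}
\item We prove that a $4$-WMMS allocation always exists and can be computed in polynomial time from the weights and the agents' rankings of the chores (Theorem~\ref{thm:upper}). This implies both the existential and the algorithmic part of the main theorem of~\cite{NER26}.
\item We reprove the lower bound of $e$ (Theorem~\ref{thm:lower}). The cost pattern and the final counting argument are those of~\cite{NER26}. We replace their groups and blocks by single agents and single chores, so that one greedy packing bounds every share.
\end{enumerate}

\section{Preliminaries}\label{sec:preliminaries}

An instance has agents $\cN=[n]$ and chores $\cM=[m]$, where $[k]=\{1,\dots,k\}$. Agent $i$ has a weight $w_i>0$ and a cost $v_{ih}\ge0$ for each chore $h$, and $v_i(X)=\sum_{h\in X}v_{ih}$. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $\cM$ into possibly empty bundles.

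\begin{definition}[Weighted maximin share]
The weighted maximin share of agent $i$ is
\begin{equation}\label{eq:wmms}
\mu_i=w_i\min_{(B_1,\dots,B_n)}\ \max_{j\in\cN}\frac{v_i(B_j)}{w_j},
\end{equation}
with the minimum taken over all allocations. An allocation $A$ is \emph{$\alpha$-WMMS} if $v_i(A_i)\le\alpha\mu_i$ for all $i$.
\end{definition}

Scaling all weights by a common factor changes no share, so we do not normalize them. Number the agents so that $w_1\ge\dots\ge w_n$, and write
\[
w(G)=\sum_{i\in G}w_i\quad(G\subseteq\cN),\qquad
S_k=w_1+\dots+w_{\min\{k,n\}}\quad(k\ge1).
\]
Let $c_{i1}\ge\dots\ge c_{im}$ be the costs $v_{i1},\dots,v_{im}$ in sorted order. The upper bound uses only the following property of the shares.

\begin{lemma}[The most expensive chores]\label{lem:prefix}
For all $i\in\cN$ and $k\in[m]$, we have $w_i\sum_{h=1}^k c_{ih}\le S_k\,\mu_i$.
\end{lemma}
\begin{proof}
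In a partition attaining~\eqref{eq:wmms}, bundle $j$ costs agent $i$ at most $w_j\mu_i/w_i$. Her $k$ most expensive chores lie in at most $k$ bundles, and the weights of these bundles sum to at most $S_k$.
\end{proof}

\section{A universal upper bound of 4}\label{sec:upper}

\begin{theorem}[Universal upper bound]\label{thm:upper}
For all positive weights and additive nonnegative costs, Algorithm~\ref{alg:wmms} returns a $4$-WMMS allocation. On rational input it runs in polynomial time.
\end{theorem}

The main theorem of~\cite{NER26} gives, for all $r>\rho>1$, an allocation with factor
\begin{equation}\label{eq:alpha}
\alpha(\rho,r)=\rho+\frac{1+\ln(r/\rho)}{(1+\ln\rho)/\rho-1/r}.
\end{equation}
It also gives polynomial-time algorithms with factors $\alpha_\star+\varepsilon$ and $4.12424$, where $\alpha_\star=4.1242345\ldots$ is the minimum of~\eqref{eq:alpha}. All these factors are at least $4$, so Theorem~\ref{thm:upper} implies each assertion. For completeness, the appendix checks $\alpha(\rho,r)\ge4$ without numerical computation.

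\paragraph{An overview of the algorithm.}
There is one turn for each chore, and on her turn an agent takes her cheapest remaining chore. \emph{Turn $h$} is the turn at which $h$ chores remain, so the low-numbered turns are the expensive ones. Phase~I hands out the turns $1,2,\dots,m$; the set $T_i$ collects those of agent $i$. At each moment one group $G$ of consecutive agents is on duty, initially the heaviest agent alone. The group stays on duty while $S_h\le4w(G)$. When this fails, it is relieved by all agents among $1,\dots,h$ who have not yet been on duty. Phase~II plays the turns.

\begin{algorithm}[ht]
\caption{A $4$-WMMS picking sequence}
\label{alg:wmms}
\begin{algorithmic}[1]
\Require Weights $w_1\ge\dots\ge w_n>0$ and each agent's ranking of the $m$ chores
\Statex \textbf{Phase I: Hand out the turns}
\State $G\gets\{1\}$; \ $b\gets1$; \ $T_i\gets\emptyset$ for all $i\in\cN$
\For{$h=1,\dots,m$}
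  \If{$S_h>4w(G)$}
    \State $G\gets\{b+1,\dots,h\}$; \ $b\gets h$
  \EndIf
  \State Choose $i\in G$ minimizing $(|T_i|+1)/w_i$, and add $h$ to $T_i$.\label{line:choose}
\EndFor
\Statex \textbf{Phase II: Pick the chores}
\For{$h=m,\dots,1$}
  \State The agent $i$ with $h\in T_i$ takes her cheapest remaining chore.
\EndFor
\State \Return the resulting allocation $(A_1,\dots,A_n)$
\end{algorithmic}
\end{algorithm}

\subsection{Handing out the turns}

We first check that the algorithm never runs out of agents, and that each new group is heavy enough.

\begin{lemma}[Doubling]\label{lem:doubling}
Whenever line~\ref{line:choose} is reached, $G$ is nonempty, $b=\max G\le\min\{h,n\}$, and
\[
S_b\le2w(G),\qquad S_h\le4w(G).
\]
\end{lemma}
\begin{proof}
The claims hold for $h=1$, and they persist in every iteration that keeps the group. Suppose that iteration $h$ replaces $G$ by $G'=\{b+1,\dots,h\}$. By induction, $b<h$, so $G'$ is nonempty. Also $S_h>4w(G)\ge S_{h-1}$, which forces $h\le n$. Finally, $S_h>4w(G)\ge2S_b$ gives
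\[
w(G')=S_h-S_b>S_h/2.
\]
The new value of $b$ is $h$, so both inequalities hold for $G'$.
\end{proof}

The groups are disjoint by construction. The next lemma says that no agent gets more than her proportional part, relative to her group, of any initial segment of the turns.

\begin{lemma}[No rounding loss]\label{lem:count}
If agent $i$ belongs to group $G$, then at the end of Phase~I,
\[
|T_i\cap[h]|\le\frac{w_i}{w(G)}\,h\qquad\text{for all }h\in[m].
\]
\end{lemma}
\begin{proof}
The left side increases only at elements of $T_i$, so we may assume $h\in T_i$. Consider the moment just before $h$ is added to $T_i$. The members of $G$ hold exactly the $h-b$ turns $b,\dots,h-1$, and $|G|\le b$ because $G\subseteq[b]$. By the choice of $i$, at this moment
\[
\frac{|T_i|+1}{w_i}\le\frac{\sum_{j\in G}(|T_j|+1)}{\sum_{j\in G}w_j}
=\frac{h-b+|G|}{w(G)}\le\frac{h}{w(G)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

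Fix an agent $i$. If she has no turn, her cost is zero. Otherwise, let $G$ be her group and let $k=\max T_i$. The cheapest of any $h$ chores costs her at most $c_{ih}$, so $v_i(A_i)\le\sum_{h\in T_i}c_{ih}$. Put $d_h=c_{ih}-c_{i,h+1}$ for $h<k$, and $d_k=c_{ik}$. These numbers are nonnegative, and $c_{ih}=d_h+\dots+d_k$ for $h\le k$. Applying Lemmas~\ref{lem:count}, \ref{lem:prefix}, and~\ref{lem:doubling}, in this order, gives
\[
\sum_{h\in T_i}c_{ih}
=\sum_{h=1}^k|T_i\cap[h]|\,d_h
\le\frac{w_i}{w(G)}\sum_{h=1}^k h\,d_h
=\frac{w_i}{w(G)}\sum_{h=1}^k c_{ih}
\le\frac{S_k}{w(G)}\,\mu_i
\le4\mu_i.
\]

After sorting the weights and forming their partial sums, the algorithm spends $O(n+m)$ arithmetic operations and comparisons on each turn. On rational input, all numbers involved have polynomial encoding length. \qed

\section{An existential lower bound of \texorpdfstring{$e$}{e}}\label{sec:lower}

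\begin{theorem}[Existential lower bound~\cite{NER26}]\label{thm:lower}
For every $1\le\alpha<e$, some instance with strictly positive, identically ordered costs has no $\alpha$-WMMS allocation.
\end{theorem}

\paragraph{An overview of the construction.}
As in~\cite{NER26}, each agent other than the first finds the early chores comparatively cheap, which makes her share small. It is so small that she cannot take any of these chores. Every chore must then be done at its full cost, and the total exceeds what the shares allow.

\subsection{Weights and additive costs}

Choose $\delta\in(0,1/2)$ so that $q:=e^{1-2\delta}>\alpha$. Take $n$ agents and $n$ chores, with
\[
w_1=1+\frac1\delta,\qquad w_i=i^{\delta-1}\quad(i\ge2),\qquad
v_{ih}=\frac1{\max\{i,h\}}.
\]
The costs are positive and nonincreasing in $h$. For $k\in[n]$,
\begin{equation}\label{eq:capacity}
S_k=\frac1\delta+\sum_{j=1}^k j^{\delta-1}
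\ge\frac1\delta+\int_1^k x^{\delta-1}\,\mathrm dx=\frac{k^\delta}{\delta}.
\end{equation}

\subsection{Upper bounds on WMMS}

\begin{lemma}[WMMS bounds]\label{lem:shares}
We have $\mu_1\le(1+1/\delta)/q$, and $\mu_i\le1/(qi)$ for $i\ge2$.
\end{lemma}
\begin{proof}
Both claims say that $\mu_i\le w_i/a$, where $a=qi^\delta$. It is therefore enough to pack items of sizes $av_{i1},\dots,av_{in}$ into bins of capacities $w_1,\dots,w_n$. Insert the items in this order, each into any bin with enough room.

Suppose that item $h$ fits nowhere, and let $k=\max\{i,h\}$. This item has size $a/k$, so the first $k$ bins together have less than $a$ units of free space. The items already packed have total size at most $a\,v_i([k])\le a(1+\ln(k/i))$. Put $y=\delta(2+\ln(k/i))$. Since $ey\le e^y$,
\[
S_k<a\bigl(2+\ln(k/i)\bigr)
=\frac{e^{-2\delta}i^\delta}{\delta}\,ey
\le\frac{e^{-2\delta}i^\delta}{\delta}\,e^y
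=\frac{k^\delta}{\delta},
\]
contradicting~\eqref{eq:capacity}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Suppose that $A$ is $\alpha$-WMMS. An agent $i\ge2$ has $\alpha\mu_i<1/i$, so she receives only chores $h>i$. Hence every chore $h$ costs its recipient exactly $1/h$; this is also true when the recipient is agent~$1$. With $H_n=\sum_{h=1}^n1/h$, Lemma~\ref{lem:shares} yields
\[
H_n=\sum_{i\in\cN}v_i(A_i)\le\alpha\sum_{i\in\cN}\mu_i
\le\frac\alpha q\Bigl(H_n+\frac1\delta\Bigr).
\]
This fails for large $n$, because $\alpha<q$ and $H_n\to\infty$. \qed

\begin{remark}
As in~\cite{NER26}, one also obtains rational instances whose optimal factors $\gamma=\min_A\max_i v_i(A_i)/\mu_i$ converge to $e$. For fixed $n=m$, the instances with positive weights and positive costs nonincreasing in $h$ form a convex set, on which $\gamma$ is continuous. When all weights and costs equal $1$, we have $\gamma=1$. By the construction above and the intermediate value theorem, every number in $[1,e)$ is the optimal factor of such an instance for some $n$. Rational instances are dense in these sets.
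\end{remark}

\section{Conclusion}\label{sec:conclusion}

A picking sequence fixed in advance gives every agent at most four times her weighted maximin share, so the best universal factor lies in $[e,4]$. The proof needs only that $k$ chores occupy at most $k$ bundles, that each group outweighs all its predecessors together, and that a group starting at turn $b$ has at most $b$ members.

The analysis of Algorithm~\ref{alg:wmms} is tight: with four agents of equal weight and four chores of unit cost, the first agent receives everything. We leave open the value of the best universal factor, and whether a picking sequence can attain it.

\section{Appendix}

The following calculation serves only to compare Theorem~\ref{thm:upper} with the statement in~\cite{NER26}.

\begin{proof}[Proof that $\alpha(\rho,r)\ge4$ for all $r>\rho>1$]
Write~\eqref{eq:alpha} as $\rho+N/D$, where $N=1+\ln(r/\rho)$ and $D=(1+\ln\rho)/\rho-1/r>0$. We use $1-1/x\le\ln x\le x-1$ for $x>0$.

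If $\rho\ge2$, then, since $(\ln\rho)/\rho\le1/e$,
\[
D=\frac{\ln\rho}{\rho}+\frac{1-\rho/r}{\rho}\le\frac12+\frac{\ln(r/\rho)}2=\frac N2,
\]
and so $\rho+N/D\ge4$.

If $\rho<2$, write $\rho=2-d$ and $s=2+d$. From $D\le1-1/r$ and $\ln(r/s)\ge1-s/r$ we get
\[
N-sD\ge2-s+\ln\frac s\rho=\ln\frac{2+d}{2-d}-d
=\int_0^d\frac{x^2}{4-x^2}\,\mathrm dx\ge0.
\]
Hence $\rho+N/D\ge\rho+s=4$.
\end{proof}

\end{document}
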